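\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\tikzset{int/.style={circle,draw,fill,inner sep=1.2pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sK}{\mathsf{K}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Odd Jacobi diagrams with commuting legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd Vassiliev conjecture says that Jacobi diagrams with an odd number of legs vanish.
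We show that its extension to diagrams with commuting colored legs fails in every loop order $g\geq 3$, and we compute the odd part exactly at three loops.
For uncolored diagrams of arbitrary loop order, we prove the conjecture whenever every $2$-edge-connected block has at most four loops.
\end{abstract}

\maketitle

\section{Introduction}
Jacobi diagrams are graphs with vertices of valence one and three, taken modulo the AS and IHX relations. The connected ones are dual to the primitive Vassiliev invariants of knots \cite{BN}. Despite this simple description, it is hard to decide whether a given diagram is zero.

Reversing the orientation of a knot multiplies a diagram with $\ell$ legs by $(-1)^\ell$. The \emph{odd Vassiliev conjecture} states that all diagrams with odd $\ell$ vanish over $\Q$. If it holds, then rational Vassiliev invariants do not detect orientation, and they do not separate unoriented knots either \cite{Kup96}. The following cases are in the literature.
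\begin{itemize}
 \item At one and two loops the conjecture holds by symmetry.
 \item Moskovich and Ohtsuki \cite{MO} proved it at three loops, and Kuperberg \cite{Kup} recently proved it at four loops.
 \item Vogel \cite{Vogel} proved it for diagrams with one leg.
 \item Kneissler \cite{Kneissler} verified it by computer up to degree $12$.
\end{itemize}

In this paper we study the extension of the problem to diagrams whose legs have colors and commute with each other. Such diagrams were used by Kuperberg \cite{Kup}. They appear as soon as one cuts an uncolored diagram along its bridges, since the pieces that are cut off behave like commuting legs of new colors. Without the commutativity, odd vanishing is known to fail \cite{DK}. With it, one has the same evidence as for the original conjecture: if the colors lie in a Cartan subalgebra of a semisimple Lie algebra, then the Chevalley involution forces all odd diagrams to evaluate to zero.

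Let $\cP_{g,\ell}(V)$ be the space of connected Jacobi diagrams with $g\geq 1$ loops and $\ell$ commuting legs, colored by a vector space $V$. The uncolored case is $\dim V=1$. Our first result is that odd vanishing fails for these spaces.

\begin{thm}\label{thm:colors}
\begin{enumerate}
\item If $g\geq 4$, $\dim V\geq g$ and $\ell\geq g$ is odd, then
\[
 \dim \cP_{g,\ell}(V)\geq \left\lfloor \frac{\ell-g+1}{4^{g-1}(g-1)!}\right\rfloor .
\]
\item If $\dim V\geq 3$, then $\dim \cP_{g,3}(V)$ is at least the coefficient of $q^g$ in $\dfrac{q^3}{(1-q^2)(1-q^3)}$.
\end{enumerate}
In particular, for $\dim V\geq 4$ the spaces $\cP_{g,\ell}(V)$ vanish for all odd $\ell$ if and only if $g\leq 2$.
\end{thm}

The first part uses weight systems built from embeddings of graphs in a torus and from the intersection form of the torus. The second part is a short deduction from results of Vogel. At three loops we determine the odd part completely, see Theorem \ref{thm:three}.

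One may try to turn a colored counterexample into an uncolored one by grafting diagrams onto its legs. Our second result rules this out for counterexamples with at most four loops. A \emph{bridge} is an edge whose removal disconnects the graph, so that legs count as bridges. A \emph{block} is a connected component of what remains after deleting all bridges and univalent vertices.

\begin{thm}\label{thm:blocks}
Suppose that a connected uncolored Jacobi diagram has a block with at most four loops which meets an odd number of bridges. Then the diagram vanishes over $\Q$. In particular, the odd Vassiliev conjecture holds, in every loop order, for all diagrams whose blocks have at most four loops each.
\end{thm}

The closest earlier results are Kuperberg's four-loop theorem, which is a special case, and his bridge vanishing lemma \cite{Kup}. That lemma assumes odd vanishing in lower loop orders with one additional color. By Theorem \ref{thm:colors} this assumption fails once enough colors have been added. Theorem \ref{thm:blocks} needs no assumption on the other blocks.

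\begin{rem}
We do not settle the odd Vassiliev conjecture itself. Our results also do not decide odd vanishing for two colors in general, or for three colors at four loops.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:diagrams} fixes the notation and collects some identities for triangles. We prove Theorem \ref{thm:blocks} in section \ref{sec:blocks}. Section \ref{sec:weights} contains the proof of Theorem \ref{thm:colors} and the computation at three loops.

\section{Jacobi diagrams}\label{sec:diagrams}

\subsection{Spaces of diagrams}
We work over $\Q$, and all diagrams are connected. Every trivalent vertex carries a cyclic order of its half-edges. Let $V$ be a finite dimensional vector space. The space $\cP_{g,\ell}(V)$ is spanned by the diagrams with first Betti number $g$ and with $\ell$ legs labelled by elements of $V$. The relations are multilinearity in the labels, AS, IHX, and the relation that two consecutive legs on an edge may be interchanged. Modulo IHX, the last relation says that a diagram is zero if two legs meet at a vertex.

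Following \cite{Kup}, we also allow \emph{anchors}. These are numbered univalent vertices to which the commutation relation does not apply. We use the notation of metric Lie algebras as a shorthand for diagrams: a trivalent vertex is a bracket, and joining two anchors is a trace. A standard consequence of IHX is the \emph{sliding identity}: the sum of the ways of attaching an edge to the outgoing edges of a subdiagram is zero.

The diagrams with two anchors form an algebra $\cE(V)$ under concatenation. Its unit is the plain edge. An edge with one leg $y\in V$ is denoted by $\ad y$. This element is central, by the sliding identity and the commutation relation. For a diagram $X$ with two anchors and $\ell$ legs, let $X^\dagger$ be $(-1)^\ell$ times the diagram with the anchors interchanged. Then $\dagger$ is an anti-automorphism of $\cE(V)$ that fixes $\ad y$, and
\begin{equation}\label{equ:oddtrace}
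 \tr X=\tfrac12\tr\left(X-X^\dagger\right)\qquad\text{for odd $\ell$.}
\end{equation}

\subsection{Weight polynomials}
Let $\Gamma$ be a diagram without legs, and let $\partial\Gamma$ be its possibly empty set of anchors. To place a \emph{bead} $a\in V$ on an oriented edge means to insert the series $e^{\ad a}$ there. By IHX and the commutation relation, the result of placing beads on the edges of $\Gamma$ depends only on their cohomology class $\xi\in H^1(\Gamma,\partial\Gamma;V)$. We regard it as a formal power series in the coordinates of $\xi$, whose coefficients are finite combinations of diagrams. An oriented edge $e$ is identified with its class in $H^1(\Gamma,\partial\Gamma;\Q)$.

Let $g\geq 2$, and let $w$ be a \emph{weight system}, that is, a linear form on $\cP_{g,\ell}(V)$. For every trivalent graph $\Gamma$ with $g$ loops we apply $w$ to the part of degree $\ell$ of the above series. This gives a homogeneous polynomial $W_\Gamma(\xi)$ of degree $\ell$ on $H^1(\Gamma;V)=\Hom(H_1(\Gamma),V)$. By \cite[Section 3]{Kup}, weight systems correspond bijectively to the families $(W_\Gamma)$ that are invariant under isomorphisms and satisfy AS and IHX. In the IHX relation, the homologies of the three graphs are identified by contracting the middle edge. We call a weight system \emph{odd} if $\ell$ is odd.

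\begin{lemma}\label{lem:bridgeless}
If $W_\Gamma=0$ for all $\Gamma$ without bridges, then $w=0$.
\end{lemma}
\begin{proof}
A trivalent graph with bridges has a bridge with an endpoint on a cycle. Apply IHX to this bridge. In the other two terms the new edge lies on a cycle, so they have fewer bridges. The claim follows by induction.
\end{proof}

\subsection{Triangles}
We call a double edge a \emph{bubble}. A bubble and a triangle with a bead $a$, and with outgoing edges $p,q$ and $p,q,r$ respectively, are given by
\begin{align*}
 B(a;p,q)&=\tr\left(e^{\ad a}\ad p\,\ad q\right), &
 T(a;p,q,r)&=\tr\left(e^{\ad a}\ad p\,\ad q\,\ad r\right).
\end{align*}
Any system of beads on a triangle is cohomologous to a single bead on a prescribed edge of the triangle, together with beads on the outgoing edges. By IHX and AS we have
\begin{gather}
 T(a;p,q,r)-T(a;q,p,r)=B(a;[p,q],r),\qquad
 T(a;p,q,r)-T(a;p,r,q)=B(a;p,[q,r]), \label{equ:swap}\\
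 T(a;p,q,r)=-T(-a;r,q,p). \label{equ:reflect}
\end{gather}
Since $\ad(e^{\ad a}r)=e^{\ad a}(\ad r)e^{-\ad a}$, we also have $T(a;p,q,e^{\ad a}r)=T(a;r,p,q)$. Hence
\begin{equation}\label{equ:slide}
 T(a;p,q,e^{\ad a}r)-T(a;p,q,r)=B(a;[r,p],q)+B(a;p,[r,q]).
\end{equation}

\begin{lemma}\label{lem:triangle}
Let $C$ be an oriented triangle in $\Gamma$. Suppose that $W$ vanishes on the three graphs obtained by contracting $C$ to a vertex and inserting a bubble into one of the edges at that vertex. Then
\begin{align*}
 W_\Gamma(\xi+\tau\,\xi(C)e)&=W_\Gamma(\xi), &
 W_\Gamma(\xi-2\xi(C)f)&=-W_\Gamma(\xi)
\end{align*}
for every $\tau\in\Q$, every edge $e$ leaving $C$, and every edge $f$ of $C$ oriented along $C$.
\end{lemma}
\begin{proof}
All terms $B$ above contribute zero. So \eqref{equ:slide} gives the first identity for $\tau\in\Z$, and hence for all $\tau$ because $W_\Gamma$ is a polynomial. The second identity follows from \eqref{equ:swap} and \eqref{equ:reflect}, with the bead placed on $f$.
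\end{proof}

\section{Small odd blocks vanish}\label{sec:blocks}

Throughout this section we fix a diagram and a block as in Theorem \ref{thm:blocks}. Let $g\leq 4$ be the number of loops of the block and $\ell$ the odd number of bridges that meet it. We write $x$ for an uncolored leg and put $\beta=\ad x\in\cE(\Q x)$.

Behind the $\ell$ bridges there are diagrams $Y_1,\dots,Y_\ell$ with one anchor each. Some of them may be single legs. Put $Y_0=x$. Let $M_i\in\cE(\Q x)$ be the sum of all ways of turning one leg of $Y_i$ into a second anchor. The sliding identity reads $[u,Y_i]=M_i[u,x]$, that is,
\begin{equation}\label{equ:factor}
 \ad Y_i=M_i\beta,\qquad M_0=1 .
\end{equation}
In particular $[Y_i,Y_j]=M_i[x,Y_j]=-M_iM_j[x,x]=0$, as also shown in \cite{Kup}.

Let $V$ have the basis $y_0,\dots,y_\ell$. Since the $Y_i$ commute, replacing each leg $y_i$ by $Y_i$ defines a linear map $s$ from $V$-colored to uncolored diagrams. It respects products and traces. Our diagram lies in $s(\cP_{g,\ell}(V))$, so it suffices to prove that this space is zero.

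We need the following graphs with two anchors. The same letters denote these graphs with arbitrary beads.
\begin{align*}
\sB&=\begin{tikzpicture}[baseline=-.65ex,scale=.8]
 \node[int] (a) at (0,0){}; \node[int] (b) at (1,0){};
 \draw (a) edge[bend left=55] (b) edge[bend right=55] (b);
 \draw (-.5,0)--(a); \draw (b)--(1.5,0);
\end{tikzpicture}
&
\sN&=\begin{tikzpicture}[baseline=-.65ex,scale=.8]
 \node[int] (a) at (0,0){}; \node[int] (b) at (1.8,0){};
 \node[int] (c) at (.5,.4){}; \node[int] (d) at (1.3,.4){};
 \draw (a) edge[bend right=45] (b) edge (c); \draw (b) edge (d);
 \draw (c) edge[bend left=50] (d) edge[bend right=50] (d);
 \draw (-.5,0)--(a); \draw (b)--(2.3,0);
\end{tikzpicture}
&
\sK&=\begin{tikzpicture}[baseline=-.65ex,scale=.8]
 \node[int] (a) at (0,0){}; \node[int] (b) at (1.6,0){};
 \node[int] (c) at (.8,.5){}; \node[int] (d) at (.8,-.5){};
 \draw (c) edge (a) edge (b) edge (d); \draw (d) edge (a) edge (b);
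 \draw (-.5,0)--(a); \draw (b)--(2.1,0);
\end{tikzpicture}
\end{align*}
If $X$ and $X'$ are fixed by $\dagger$, then so is the diagram $\tr(X\ad p\,X'\ad q)$ with anchors $p,q$, as one sees by reading the trace backwards. Beads are central and fixed by $\dagger$. Therefore $\sB^\dagger=\sB$ and $\sN^\dagger=\sN$.

Let $L_n$ be the \emph{necklace} of $n$ bubbles joined in a cycle. It has $n+1$ loops, and $L_1$ is the theta graph. By \eqref{equ:oddtrace} and the cyclicity of the trace,
\begin{equation}\label{equ:easy}
 \text{every odd weight system vanishes on $L_1$, on $L_2$ and on the graph $\tr(\sN\sB)$.}
\end{equation}
This argument does not apply to $\sK$. The next lemma replaces it, and is the only place where we use that the original diagram is uncolored.

\begin{lemma}\label{lem:key}
Put $D=\sK-\sK^\dagger$. Then $s(e^{\ad z}D)=s(D)$ for all $z\in V$.
\end{lemma}
\begin{proof}
Let $C$ be the triangle of $\sK$ at the first anchor, and write $a=\xi(C)=\sum_i a_iy_i$. We take $a_0,\dots,a_\ell$ as part of the coordinates of $\xi$. Apply \eqref{equ:slide} with $r$ the first anchor. Both terms on the right are of type $\sN$, so $(e^{\ad a}-1)\sK$ is fixed by $\dagger$. Hence $(e^{\ad a}-1)D=0$. The series $(e^X-1)/X$ is invertible, and so $(\ad a)D=0$. Applying $s$ and using \eqref{equ:factor}, we obtain
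\[
 \Bigl(a_0+\sum_{i\geq 1}a_iM_i\Bigr)\,\beta\, s(D)=0 .
\]
Each homogeneous component of $\beta s(D)$ is a polynomial in the coordinates of $\xi$ and satisfies the same equation. The first factor is monic in $a_0$. Comparing the highest powers of $a_0$ shows that $\beta s(D)=0$. Thus $s((\ad y_i)D)=M_i\beta s(D)=0$ for every $i$, and the claim follows.
\end{proof}

We also need to deal with the two simple trivalent graphs with four loops.

\begin{lemma}\label{lem:prism}
An odd weight system on $\cP_{4,\ell}(V)$ that vanishes on the graph $\tr(\sK\sB)$ also vanishes on the triangular prism and on $K_{3,3}$.
\end{lemma}
\begin{proof}
Let $H$ be the first homology of the prism and $\Pi\subset H$ the plane spanned by the two triangles. Let $U(\Pi)$ be the group of automorphisms of $H$ that are the identity on $\Pi$ and on $H/\Pi$. Lemma \ref{lem:triangle} applies to both triangles, and the three edges between them span the annihilator of $\Pi$. So the weight polynomial of the prism is $U(\Pi)$-invariant.

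Let $S\subset\Q^3$ be the plane of vectors with coordinate sum zero, so that $H_1(K_{3,3})=S\otimes S$. Let $b_k\in S$ be a difference of the two standard basis vectors with index other than $k$. Put $r=b_3$ and $r'=b_2$. Apply IHX to the edge from the first vertex on one side of $K_{3,3}$ to the $k$-th vertex on the other side. The other two terms are prisms, and we get
\begin{equation}\label{equ:K33}
 W_{K_{3,3}}=\pm P_{ij}\pm P_{ji},\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}
Here $P_{ij}$ is the weight polynomial of a prism whose triangles are $\pm r\otimes b_i$ and $\pm r'\otimes b_j$. It suffices to show that $P=P_{12}$ vanishes.

The group $\SL(S)\times\SL(S)$ acts on $(r\otimes S)\oplus(r'\otimes S)$, and hence on polynomials. The polynomial $P_{ij}$ is invariant under the stabilizer of $b_i$ in the first factor and under that of $b_j$ in the second, since both lie in the group $U(\Pi)$ of its prism. So its isotypic component of type $\Sym^pS\otimes\Sym^qS$ has the form $b_i^p\otimes b_j^q\otimes m_{ij}$, with $m_{ij}$ in the multiplicity space. For $p\geq 2$ the vectors $b_1^p,b_2^p,b_3^p$ are linearly independent. Comparing \eqref{equ:K33} for $k=3$ and $k=1$ then gives $m_{12}=0$. For $q\geq 2$ the same follows by comparing $k=3$ and $k=2$. Hence $P$ has only components with $p,q\leq 1$.

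We use the $V$-valued coordinates
\[
 a=\xi(r\otimes b_1),\quad u=\xi(r\otimes b_2),\quad a'=\xi(r'\otimes b_2),\quad u'=\xi(r'\otimes b_1).
\]
Suppose that $P$ contains a monomial of degrees $m,n,m',n'$ in $a,u,a',u'$. Then the following hold.
\begin{itemize}
 \item The numbers $m-n$ and $m'-n'$ lie in $\{0,1\}$ by the last paragraph. Their sum is odd, because $\ell$ is odd.
 \item We have $n,n'\leq\min(m,m')$. Indeed, a $U(\Pi)$-invariant polynomial is unchanged when a multiple of $a$ or $a'$ is added to $u$ or $u'$, and highest weights of $\SL_2$ are non-negative.
 \item The numbers $m$ and $m'$ are odd. Indeed, the reflections in Lemma \ref{lem:triangle} differ from $a\mapsto -a$ and $a'\mapsto -a'$ by elements of $U(\Pi)$.
\end{itemize}
The first two points give $|m-m'|\leq 1$. So $m=m'$ and $n+n'=2m-1$. Consequently $\ell=4m-1$, and $P$ lies in the space $\mathcal U$ of $U(\Pi)$-invariant polynomials of degree $m$ in each of $a,a'$ and of total degree $2m-1$ in $u,u'$.

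The group $\GL_2$ acts on $\mathcal U$ by linear substitutions of $u,u'$. By the second point, its only weights are $(m,m-1)$ and $(m-1,m)$. So $\mathcal U$ is a sum of copies of the standard representation tensored with $\det^{m-1}$. An element of order three of $\GL_2(\Q)$ has no non-zero fixed vector in this representation. But $P$ is fixed by the rotation of the prism, which acts as such an element modulo $U(\Pi)$. Hence $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
If $g=0$, the block is a single vertex, and the diagram vanishes because $[Y_1,Y_2]=0$. If $g=1$, then $\cP_{1,\ell}(V)=0$, since reflecting a circle with an odd number of commuting legs changes its sign.

Let $g\geq 2$. Compose $s$ with an arbitrary linear form on uncolored diagrams, and let $W$ be the resulting odd weight system on $\cP_{g,\ell}(V)$. By Lemma \ref{lem:bridgeless} we must show that $W$ vanishes on graphs without bridges. For $g=2$ the only such graph is $L_1$, which is covered by \eqref{equ:easy}.

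For $g=3$ the graphs are $L_2$ and the tetrahedron $K_4=\tr\sK$. The first is covered by \eqref{equ:easy}. By \eqref{equ:oddtrace} and Lemma \ref{lem:key}, the polynomial $W_{K_4}$ does not depend on the bead on the edge formed by the trace. All edges of $K_4$ are equivalent. So $W_{K_4}$ is constant, and being odd it is zero.

For $g=4$, a graph without bridges is either simple or arises by inserting a bubble into an edge of $L_2$ or $K_4$. This leaves five graphs: $\tr(\sN\sB)$, $L_3$, $\tr(\sK\sB)$, the prism and $K_{3,3}$. The first is covered by \eqref{equ:easy}. For the next two, write a bubble with beads as $e^{\ad z}\sB(\eta)$, where $\sB(\eta)$ carries the beads $\eta$ and $-\eta$ on its two parallel edges. Interchanging these edges reverses two vertices, so $\sB(\eta)=\sB(-\eta)$.

By \eqref{equ:oddtrace}, the odd part of $\tr(e^{\ad z}\sK\,\sB(\eta))$ is $\frac12\tr(e^{\ad z}D\,\sB(\eta))$. Lemma \ref{lem:key} therefore shows that
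\begin{equation}\label{equ:noz}
 \text{the value of $W$ on $\tr(e^{\ad z}\sK\,\sB(\eta))$ does not depend on $z$.}
\end{equation}

The general system of beads on $L_3$ is $\tr(e^{\ad z}\sB(\eta_1)\sB(\eta_2)\sB(\eta_3))$. By IHX on the connecting edge, $\sB(\eta_1)\sB(\eta_2)$ is a sum of two terms of type $\sK$. So $W_{L_3}$ is independent of $z$ by \eqref{equ:noz}. It is also even in each $\eta_i$. Being odd, it is zero.

Now consider $\tr(\sK\sB)$. Contracting one of its triangles and inserting a bubble gives $L_3$ or $\tr(\sN\sB)$, so Lemma \ref{lem:triangle} applies. As coordinates we use $z$, $\eta$, and beads $a,b$ on one edge of each triangle, avoiding their common edge. The weight polynomial is independent of $z$, even in $\eta$, odd in $a$ and odd in $b$. So it is even, and hence zero.

The last two graphs are covered by Lemma \ref{lem:prism}. This proves the first statement of the theorem.

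For the second statement, add up over all blocks the number of bridges that meet the block. Legs are counted once and all other bridges twice. So a diagram with an odd number of legs has a block that meets an odd number of bridges.
\end{proof}

\section{Constructing odd weight systems}\label{sec:weights}

\subsection{The proof of Theorem \ref{thm:colors}, first part}
We modify the thickening of diagrams into surfaces from \cite{BN} by a determinant that depends on the orientation of the surface. Since $\Q^g$ is a retract of $V$, we may assume that $V=\Q^g$. Put $n=g-1\geq 3$.

Let $\Sigma$ be a compact oriented surface of genus one with $n$ boundary circles, and let $\nu$ be a numbering of these circles. Let $c_1,\dots,c_n\in H_1(\Sigma;\Z)$ be their classes, with the boundary orientation. Choose classes $\lambda,\mu$ with intersection number $\lambda\cdot\mu=1$. Then
\[
 o(\Sigma,\nu)=\lambda\wedge\mu\wedge c_1\wedge\dots\wedge c_{n-1}
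\]
is a generator of $\bigwedge^gH_1(\Sigma;\Z)$, and it does not depend on the choice of $\lambda$ and $\mu$.

For $\xi\in\Hom(H_1(\Sigma),\Q^g)$, let $\det(\xi;\Sigma,\nu)$ be the image of this generator in $\bigwedge^g\Q^g=\Q$, and let $\xi_0$ be the first coordinate of $\xi$. For $t=(t_1,\dots,t_n)\in\Q^n$ put
\[
 \varphi_t(\Sigma,\xi)=\sum_\nu\det(\xi;\Sigma,\nu)\,\exp\xi_0\Bigl(\sum_i t_ic_i\Bigr).
\]
For all other surfaces put $\varphi_t=0$.

Let $\Gamma$ be a trivalent graph with $g$ loops. Any choice $\rho$ of cyclic orders at its vertices thickens $\Gamma$ to an oriented surface $\Sigma_\rho$. Let $\sgn\rho$ be $-1$ to the number of vertices at which $\rho$ differs from the given cyclic order, and define
\[
 W^t_\Gamma(\xi)=\sum_\rho\sgn(\rho)\,\varphi_t(\Sigma_\rho,\xi).
\]

\begin{lemma}\label{lem:ws}
The homogeneous components of $W^t$ are weight systems, and $W^t_\Gamma(-\xi)=-W^t_\Gamma(\xi)$.
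\end{lemma}
\begin{proof}
Invariance under isomorphisms and the AS relation are clear. For IHX, fix the cyclic orders away from the middle edge. This leaves twelve terms. After contracting the middle edge, each of the six cyclic orders of the four half-edges occurs twice, with opposite signs. This is the usual proof of the Jacobi identity for commutators. Contracting an edge changes neither the oriented surface nor the class $\xi$, so the terms cancel.

Reversing all $2g-2$ cyclic orders preserves $\sgn\rho$ and reverses the orientation of $\Sigma_\rho$. This negates the $c_i$ and the intersection form, and so it multiplies $o(\Sigma,\nu)$ by $(-1)^n$. Replacing $\xi$ by $-\xi$ has the same effect on the exponential, but multiplies the determinant by $(-1)^{n+1}$. Hence $\varphi_t(-\Sigma,\xi)=-\varphi_t(\Sigma,-\xi)$, which gives the second claim.
\end{proof}

We evaluate $W^t$ on the necklace $L_n$. All determinants that occur agree up to sign with one non-zero polynomial $\delta(\xi)$ of degree $g$. Thus
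\begin{equation}\label{equ:expsum}
 W^t_{L_n}(\xi)=\delta(\xi)\sum_{h\in H_1(L_n;\Q)}m_t(h)\,e^{\xi_0(h)}
\end{equation}
with integers $m_t(h)$. At most $N=4^nn!$ of them are non-zero, since $N$ bounds the number of pairs $(\rho,\nu)$. Let $C_1,\dots,C_n$ be the cycles of the bubbles, listed in cyclic order and oriented arbitrarily. With indices modulo $n$, put
\[
 h_t=\sum_i(t_{i-1}-t_i)\,C_i .
\]

\begin{lemma}\label{lem:unique}
If the differences $t_i-t_j$ for $i\neq j$ are non-zero and pairwise distinct, then $m_t(h_t)=\pm1$.
\end{lemma}
\begin{proof}
An oriented edge thickens to a strip. Call the side of the strip on which the boundary orientation agrees with that of the edge \emph{positive}, and the other side \emph{negative}. If these sides lie on the boundary circles $j$ and $k$ respectively, then the edge has coefficient $t_j-t_k$ in $\sum_i t_ic_i$.

Suppose that a pair $(\rho,\nu)$ gives $\sum_i t_ic_i=h_t$. By the assumption on $t$, both edges of $C_i$ have circle $i-1$ on the positive side and circle $i$ on the negative side. The edge joining $C_i$ to $C_{i+1}$ has coefficient zero, so it has the same circle on both sides. This circle runs along both $C_i$ and $C_{i+1}$. Its number therefore lies in $\{i-1,i\}\cap\{i,i+1\}$, which is $\{i\}$ because $n\geq 3$. Hence the edge is attached to the negative side of $C_i$ and to the positive side of $C_{i+1}$. This determines $\rho$ and $\nu$.

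Conversely, for this $\rho$ the surface has $n$ boundary circles, with classes $c_i=C_{i+1}-C_i$. Its Euler characteristic is $-n$, so its genus is one, and $\sum_i t_ic_i=h_t$. Thus exactly one pair contributes to $m_t(h_t)$.
\end{proof}

Now let $\ell$ be odd, and put $d=\ell-g$ and $k=\lfloor (d+1)/N\rfloor$. The part of degree $\ell$ of \eqref{equ:expsum} is $\delta/d!$ times the polynomial
\[
 F_t=\sum_h m_t(h)\,\xi_0(h)^d .
\]
By Lemma \ref{lem:ws} we have $m_t(-h)=(-1)^{g+1}m_t(h)=(-1)^dm_t(h)$. So the terms $h_t$ and $-h_t$ together contribute $\pm2\,\xi_0(h_t)^d$ to $F_t$.

Choose $t^{(1)},\dots,t^{(k)}\in\Q^n$ in general position. We claim that the only non-zero multiples of $h_{t^{(i)}}$ occurring in any $F_{t^{(j)}}$ are $\pm h_{t^{(i)}}$, and that these occur only for $j=i$. Indeed, the edge coefficients of a cycle occurring in $F_{t^{(j)}}$ are differences of coordinates of $t^{(j)}$. Comparing the coefficients on $C_2$ and $C_3$, proportionality gives an equation
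\[
 \frac{t^{(j)}_a-t^{(j)}_b}{t^{(j)}_c-t^{(j)}_e}=\frac{t^{(i)}_1-t^{(i)}_2}{t^{(i)}_2-t^{(i)}_3}.
\]
This is an identity of rational functions only if $j=i$ and the numerators agree up to sign. The finitely many other equations are avoided by general position.

The polynomials $F_{t^{(1)}},\dots,F_{t^{(k)}}$ involve at most $kN\leq d+1$ linear forms. The $d$-th powers of at most $d+1$ non-zero, pairwise non-proportional linear forms are linearly independent. Each $F_{t^{(i)}}$ contains a power that occurs in none of the others, so these $k$ polynomials are linearly independent. Hence $\dim\cP_{g,\ell}(V)\geq k$. \qed

\subsection{The proof of Theorem \ref{thm:colors}, second part}
Let $\mathcal F_m$ be the space of connected diagrams with $m$ anchors, no legs and at least one trivalent vertex, modulo AS and IHX. Vogel's algebra $\Lambda$ is the totally antisymmetric part of $\mathcal F_3$, graded by the number of loops. Let $\mathbf t\in\Lambda_1$ be the triangle. We use the following results.

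\begin{prop}[Vogel \cite{Vogel}]\label{prop:vogel}
\begin{enumerate}
\item The result of inserting an element of $\Lambda$ at a trivalent vertex of a connected diagram does not depend on the vertex. This makes $\Lambda$ a commutative graded algebra and each $\mathcal F_m$ a $\Lambda$-module.
\item The $\Lambda$-module $\mathcal F_2$ is generated by the bubble.
\item The Lie superalgebras $D(2,1;\alpha)$ define a homomorphism of graded algebras $\chi\colon\Lambda\to\Q[\sigma_2,\sigma_3]$, where $\deg\sigma_i=i$. It satisfies $\chi(\mathbf t)=0$, and its image contains $\sigma_3\Q[\sigma_2,\sigma_3]$.
\end{enumerate}
\end{prop}

Fix three vectors of a basis of $V$. The diagrams that use each of them exactly once span a direct summand of $\cP_{g,3}(V)$. This summand is the $g$-loop part of $\mathcal F_3$, modulo the diagrams in which two anchors meet at a vertex.

For $g\geq 1$, such a diagram is a tripod with an element of $\mathcal F_2$ attached to one end. A tripod with a bubble attached is a multiple of $\mathbf t$, by \eqref{equ:swap} and \eqref{equ:reflect} with $a=0$. By the first two parts of Proposition \ref{prop:vogel}, all these diagrams therefore lie in $\mathbf t\Lambda$, and so in the kernel of $\chi$. It follows that
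\[
 \dim\cP_{g,3}(V)\geq\dim\chi(\Lambda_g)\geq\#\{(i,j)\mid i\geq0,\ j\geq1,\ 2i+3j=g\}.
\]
This is the claimed coefficient. It is positive for $g=3$ and for all $g\geq5$.

The last statement of Theorem \ref{thm:colors} now follows. The case $g=4$ is covered by the first part, and the vanishing for $g\leq2$ was shown in section \ref{sec:blocks}. \qed

\subsection{The exact answer at three loops}
Let $\mathbb S_\lambda$ denote the Schur functor of a partition $\lambda$.

\begin{thm}\label{thm:three}
For odd $\ell$,
\[
 \cP_{3,\ell}(V)\cong
 \begin{cases}
  \mathbb S_{(k,k,k)}V & \text{if $\ell=3k$,}\\
  0 & \text{if $3$ does not divide $\ell$.}
 \end{cases}
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:bridgeless} and \eqref{equ:easy}, an odd weight system vanishes on $L_2$ and is determined by $W_{K_4}$. In particular Lemma \ref{lem:triangle} applies to every triangle of $K_4$. The three triangles through a vertex form a basis of $H_1(K_4)$, and the three edges that avoid this vertex form the dual basis. So $W_{K_4}$ is invariant under all elementary matrices, and hence under $\SL_3$.

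By the first fundamental theorem of invariant theory \cite{Weyl}, $W_{K_4}$ is a polynomial in $\bigwedge^3\xi\in\bigwedge^3V$. Non-zero polynomials of this kind have degree $\ell=3k$, and those of degree $3k$ form the dual space of $\mathbb S_{(k,k,k)}V$.

It remains to show that all of them occur when $k$ is odd. By the second part of Theorem \ref{thm:colors} there is a non-zero weight system on $\cP_{3,3}(\Q^3)$. By the above, its value on $K_4$ is a non-zero multiple of $\det\xi$. Pulling it back along linear maps $V\to\Q^3$ and taking linear combinations gives all linear functions of $\bigwedge^3\xi$.

On every three-loop graph $\Gamma$, the element $\bigwedge^3\xi$ is defined up to sign by evaluation on a generator of $\bigwedge^3H_1(\Gamma;\Z)$. This is compatible with isomorphisms and with IHX. So the product of a weight system with an even polynomial in $\bigwedge^3\xi$ is again a weight system. These products span all odd polynomials in $\bigwedge^3\xi$.
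\end{proof}

\end{document}
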